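\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{PROP}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{DEF}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{REM}[Th]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\claim}[2]{\par\smallskip\noindent\textbf{\emph{#1.}} \emph{#2}\par\smallskip}

\begin{document}

\title[The complex of pant decompositions: a short proof]
{A short proof that the complex of pant decompositions is simply connected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57M50; Secondary 57M20}
\keywords{Pant decomposition complex, mapping class group, covering space.}

\begin{abstract}
We give a short proof of the theorem of Benvenuti and Piergallini that
the complex of pant decompositions of a surface, with $F$ moves and Dehn
twists as edges, is simply connected. Like the original proof, ours
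starts from Gervais's presentation of the mapping class group. It then
builds a section of an arbitrary covering of the complex by cutting the
surface along one curve. No complex of trivalent graphs and no decorated
complex is needed, and the symmetries of a pant decomposition never have
to be studied.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma=\Sigma_{g,n}$ denote the compact connected oriented surface
having genus $g$ and $n$ boundary components, where $2g-2+n\geq1$. Many
constructions on $\Sigma$ begin by cutting it into pants. To compare the
outcomes of different cuttings one needs a list of \emph{moves} joining
any two decompositions, and a complete list of \emph{relations} among
them. Taking decompositions, moves and relations as cells of dimension
$0$, $1$ and $2$, the lists are complete exactly when the resulting
complex is connected and simply connected.

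This point of view goes back to Hatcher and Thurston \cite{HT}, and was
taken up in conformal field theory by Moore and Seiberg \cite{MS}. Simply
connected complexes of pant decompositions, with or without markings,
were obtained in \cite{FG,HLS,BK} by methods resting on Cerf theory. The
recent treatment of markings in \cite{BR} rests in turn on \cite{HLS}.

Benvenuti and Piergallini \cite{BP} defined a complex $\R_{g,n}$ whose
edges are $F$ moves and Dehn twists, and deduced its simple connectivity
from Gervais's presentation \cite{Ge} of the mapping class group. Their
proof passes through three auxiliary complexes. A complex
$\mathcal S_{g,n}$ of trivalent graphs is shown to be simply connected by
a double induction. The property is then carried to a complex of graphs
with numbered edges, to a complex of decompositions with numbered curves,
and at last to $\R_{g,n}$. The numbering serves to control the
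stabilizers of decompositions. In \cite{BP2} the same authors prove a
structure theorem for automorphisms of trivalent graphs, with the aim of
passing from $\mathcal S_{g,n}$ to $\R_{g,n}$ without numberings.

Here we prove their theorem, for all $g$ and $n$, from the same
presentation but without the three auxiliary complexes or any result on
graph automorphisms. The idea is to use the stabilizer of a single curve
in place of that of a decomposition. By induction, any covering of
$\R_{g,n}$ has a section over the decompositions containing a suitable
curve, and the mapping class group moves this partial section around. In
positive genus its translates are defined everywhere, and a single 2-cell
shows that any two of them agree. In genus zero they do not overlap, and
we extend them along a height function.

Some of the ingredients have precedents. Cutting a non-separating edge of
a graph, and comparing two such cuts by making the two edges parallel,
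appears in the treatment of $\mathcal S_{g,0}$ in \cite[\S3.2]{BP}. Our
genus zero step is modelled on Mac Lane's proof of the coherence of
associativity \cite{ML}. Presentations of mapping class groups were also
used to prove simple connectivity by Putman \cite{Pu}.

Section~\ref{tools} recalls the complex and describes its coverings.
Section~\ref{main} contains the proof. The complex was designed to
illustrate Grothendieck's principle that, apart from commutations, all
relations come from surfaces with $3g-3+n\leq2$. The proof gives each of
these surfaces a separate task: $\Sigma_{1,1}$ in
Subsection~\ref{cutting}, $\Sigma_{1,2}$ in Subsection~\ref{gluing}, and
$\Sigma_{0,4}$ and $\Sigma_{0,5}$ in Subsection~\ref{extending}.

\section{Definitions and tools}\label{tools}

A \emph{curve} is an isotopy class of simple closed curves in $\Sigma$.
Curves are \emph{disjoint} if they have disjoint representatives; in
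particular a curve is disjoint from itself. A \emph{pant decomposition}
is a set $D$ of $3g-3+n$ disjoint curves cutting $\Sigma$ into
\emph{pants}, that is, copies of $\Sigma_{0,3}$. We write $V$ for the set
of pant decompositions, $\M=\M(\Sigma)$ for the mapping class group
(the boundary being fixed pointwise), and $T_c$ for the Dehn twist along
$c$.

Suppose that the pants on the two sides of $a\in D$ are distinct. Glued
along $a$, they form a four-holed sphere $Q$. An \emph{$F$ move on $a$}
replaces $a$ by a curve $a'\subset Q$ having geometric intersection
number $2$ with $a$. Each of $a$ and $a'$ splits the four boundary curves
of $Q$ into two pairs; we call this splitting its \emph{pairing}.

We shall use the following standard facts (see \cite{FM}).

\begin{itemize}
\item[(a)] The group $\M$ is generated by Dehn twists, and
$hT_ch^{-1}=T_{h(c)}$. A mapping class preserving a curve $a$ and each of
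its sides comes from the cut surface, so it lies in the group generated
by the twists along curves disjoint from $a$.
\item[(b)] If $a$ and $c$ meet once, then $T_cT_a^2T_c$ preserves $a$ and
exchanges its sides.
\item[(c)] For any $F$ move $a\to a'$ there is a curve $a''\subset Q$
related to both $a$ and $a'$ by $F$ moves, and $a,a',a''$ realize the
three pairings. The results of two $F$ moves on $a$ with the same pairing
differ by a power of $T_a$.
\end{itemize}
To see (c), describe the curves of $Q$ by slopes, with $a=\infty$. Then
$a'$ is an integer whose parity gives the pairing, $T_a$ adds $\pm2$, and
one can take $a''=a'+1$.

The only deeper result we need is the one also used in \cite{BP}.

\begin{Th}[Gervais \cite{Ge}; see \cite{Luo} for this formulation]
\label{gervais}
The group $\M$ is presented by the generators $T_c$, one for each curve
$c$, the relation $T_c=1$ for $c$ bounding a disk, and the following
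relations:
\begin{description}
\item[braids] $T_{T_b(a)}=T_bT_aT_b^{-1}$, whenever $a$ and $b$ are
disjoint, meet once, or meet twice with opposite signs;
\item[lanterns] $T_{a_1}T_{a_2}T_{a_3}T_{a_4}=
T_{d_{12}}T_{d_{23}}T_{d_{13}}$, for the usual lantern configuration in
any embedded $\Sigma_{0,4}$ with boundary curves $a_1,\dots,a_4$;
\item[chains] $(T_{a_1}T_bT_{a_2})^4=T_{c_1}T_{c_2}$, where $a_1,a_2$ are
disjoint, $b$ meets each of them once, and $c_1,c_2$ bound a regular
neighborhood of $a_1\cup b\cup a_2$.
\end{description}
\end{Th}

\begin{DEF}[{\cite[\S4]{BP}}]
The complex $\R=\R(\Sigma)=\R_{g,n}$ has vertex set $V$. It has an
\emph{$F$ edge} for each pair of decompositions related by an $F$ move,
and an oriented edge $D\to T_cD$, labelled $T_c$, for each $D\in V$ and
each curve $c$. A 2-cell is attached along each of the following loops
(curves not mentioned are kept fixed).
\begin{description}
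\item[Triangles] the three $F$ moves among $a,a',a''$ as in (c).
\item[Squares] the commutation of two $F$ moves on curves not bounding a
common pant.
\item[Pentagons] in a five-holed sphere formed by three pants, join the
holes cyclically by five disjoint arcs, and let $c_i$, $i\in\mathbb Z/5$,
surround the $i$-th arc together with the two holes it joins. The loop of
$F$ moves has the five vertices $\{c_i,c_{i+2}\}$.
\item[Bigons] the copies of the following model, in any two-holed torus
formed by two pants. Take a decomposition $\{a,b\}$ of $\Sigma_{1,2}$ by
non-separating curves, $F$ moves from it to $\{a',b\}$ and to $\{a,b'\}$
with $a',b'$ separating, and a word $w$ in the twists of $\Sigma_{1,2}$
with $w(a')=b'$ and $w(b)=a$. The loop is
\[
\{a,b\}\xrightarrow{\;F\;}\{a',b\}\xrightarrow{\;w\;}\{a,b'\}
\xrightarrow{\;F\;}\{a,b\}.
\]
\item[Braids, lanterns and chains] the relations of
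Theorem~\ref{gervais}, read from any vertex.
\item[Monogons] the edge $T_c$ at $D$, when $c$ is disjoint from all the
curves of $D$.
\item[Squares of twists] the path $T_cT_a^2T_c$ at $D$, when $c$ meets
$a\in D$ once and is disjoint from the other curves of $D$.
\item[Mixed squares] the loop $D,\,D',\,T_cD',\,T_cD$, for any $F$ move
$D\to D'$ and any curve $c$.
\item[Mixed triangles] the loop $D,\,D',\,T_aD'$, for any $F$ move
$D\to D'$ on $a$.
\end{description}
\end{DEF}

\begin{REM}
In \cite{BP} most of these cells are specified by pictures. Our verbal
description leaves a choice in the model for the bigon. The proof works
for every choice, and even for a wider class of loops
(Remark~\ref{anybigon}).
\end{REM}

Our tool is the action of $\M$ on the vertices of a covering of $\R$.

\begin{PROP}\label{action}
Let $p:X\to\R$ be a covering. Then $\M$ acts on the vertices of $X$ in
such a way that the edge over $T_c$ starting at $x$ ends at $T_cx$.
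Moreover:
\begin{itemize}
\item[1)] if $x$ and $y$ are joined by an edge over an $F$ edge, then so
are $hx$ and $hy$, for every $h\in\M$;
\item[2)] $T_cx=x$ whenever $c$ is disjoint from all the curves of
$p(x)$.
\end{itemize}
\end{PROP}

\begin{proof}
Every vertex of $\R$, and so every vertex of $X$, has exactly one
outgoing and one incoming edge labelled $T_c$. Hence $T_c$ permutes the
vertices of $X$. Now boundaries of 2-cells lift to loops. The monogons
give 2). Together with the braids, lanterns and chains, they show that
these permutations satisfy the relations of Theorem~\ref{gervais}. The
mixed squares give 1).
\end{proof}

A \emph{lift} over $W\subset V$ is a choice of a vertex
$s(D)\in p^{-1}(D)$ for each $D\in W$. It \emph{respects} an edge
$D\to D'$ if the edge above it starting at $s(D)$ ends at $s(D')$. A
\emph{section} is a lift over $V$ respecting every edge; equivalently, an
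$\M$-equivariant lift over $V$ respecting the $F$ edges. Unique path
lifting gives two rules.

\begin{itemize}
\item[(L1)] Two lifts which respect the edges of a path and agree at one
end agree at the other end.
\item[(L2)] A lift which respects all the sides of a 2-cell except
possibly one respects that side too.
\end{itemize}

\section{The simple connectivity of the complex}\label{main}

\begin{Th}[{\cite[Theorem 12]{BP}}]\label{theorem}
For $2g-2+n\geq1$, the complex $\R_{g,n}$ is connected and simply
connected.
\end{Th}

We argue by induction on $3g-3+n$. If this number is $0$, then $\Sigma$
is a pant, $\R$ has a single vertex, and every edge bounds a monogon. So
let it be positive, and assume the theorem for all smaller values.

If $g\geq1$, call a curve \emph{special} if it is non-separating. If
$g=0$, so that $n\geq4$, fix two boundary components
$\partial_1,\partial_2$ and call a curve \emph{special} if it bounds a
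pant together with them. In both cases $\M$ is transitive on special
curves, by the classification of surfaces. For $a$ special, put
\[
V_a=\{D\in V: a\in D\}.
\]
Fix a surjective covering $p:X\to\R$. We construct lifts over the sets
$V_a$ in Subsection~\ref{cutting}, and turn them into a section in
Subsections~\ref{gluing} and~\ref{extending}.

\subsection{Cutting along one curve}\label{cutting}

\begin{PROP}\label{local}
There are lifts $s_a$ over $V_a$, one for each special curve $a$, such
that $s_a$ respects the $F$ edges between vertices of $V_a$ and
\begin{equation}\label{equiv}
s_{h(a)}(hD)=h\,s_a(D)\qquad\text{for all $h\in\M$ and $D\in V_a$.}
\end{equation}
\end{PROP}

\begin{proof}
Call a lift over $V_a$ \emph{flat} if it respects the $F$ edges within
$V_a$ and commutes with the twists along curves disjoint from $a$. If $s$
is flat over $V_a$, then $hsh^{-1}$ is flat over $V_{h(a)}$, by (a) and
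Proposition~\ref{action}.

Let $\Sigma'$ be obtained by cutting $\Sigma$ along $a$ and, if $g=0$,
discarding the pant containing $\partial_1$ and $\partial_2$. Thus
$\Sigma'$ is $\Sigma_{g-1,n+2}$ or $\Sigma_{0,n-1}$, and $\R(\Sigma')$ is
connected and simply connected by induction. Adding the curve $a$
identifies the vertices and $F$ edges of $\R(\Sigma')$ with $V_a$ and the
$F$ edges within it. This extends to a map $\R(\Sigma')\to\R$ sending
each cell to a cell of the same kind, and the map lifts to $X$. Therefore
each vertex of $X$ over $V_a$ lies on exactly one flat lift. (Twists in
the discarded pant fix all these vertices, by Proposition~\ref{action}.)

\claim{Claim}{If $s$ is flat over $V_a$ and $h(a)=a$, then $hsh^{-1}=s$.}

If $h$ preserves the sides of $a$, this follows from (a). That settles
the case $g=0$, since $h$ fixes $\partial_1$. For $g\geq1$ it remains to
treat one element exchanging the sides. By (b) we may take
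$h=T_cT_a^2T_c$, where $c$ meets $a$ once. Choose $D\in V_a$ whose other
curves miss the one-holed torus around $a\cup c$. The square of twists at
$D$ lifts to a loop, so $h$ fixes $s(D)$. Hence the flat lifts $hsh^{-1}$
and $s$ agree at $D$, and they coincide. This proves the Claim.

\smallskip
Now choose one special curve $a$ and one flat lift $s$ over $V_a$, and
put $s_{h(a)}=hsh^{-1}$ for $h\in\M$. By the Claim this is well defined,
and it satisfies \eqref{equiv}.
\end{proof}

\subsection{Gluing in positive genus}\label{gluing}

\begin{PROP}\label{positive}
If $g\geq1$, then $p$ has a section.
\end{PROP}

\begin{proof}
It is enough to prove the two claims below. Indeed, they show that the
$s_a$ combine into a lift over $V$ respecting all $F$ edges, and this
lift is equivariant by \eqref{equiv}.

\claim{Claim 1}{Every vertex and every $F$ edge lies within some $V_a$.}

The dual graph of a decomposition has first Betti number $g$, so it
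contains a circuit. The edges of the circuit are non-separating curves.
An $F$ move changes a single curve, which is not a loop of the graph, so
it keeps some curve of the circuit.

\claim{Claim 2}{The lifts $s_a$ and $s_b$ agree on $V_a\cap V_b$.}

We may assume that $a$ and $b$ are distinct and disjoint. By the
inductive hypothesis for the components of $\Sigma$ cut along $a\cup b$,
any two vertices of $V_a\cap V_b$ are joined by $F$ moves keeping $a,b$
and twists along curves disjoint from $a,b$. Both lifts respect these
edges. By (L1), it suffices to find one vertex where they agree.

Since neither curve separates, the cut surface is either connected or has
two components, each containing one copy of $a$ and one of $b$. In both
cases some curve $c$ meets each of $a,b$ exactly once. A regular
neighborhood $N$ of $a\cup c\cup b$ is a two-holed torus, cut into two
pants by the curves $a$ and $b$, neither of which separates $N$. No
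component of $\partial N$ bounds a disk, as otherwise $a$ and $b$ would
be isotopic. So these two pants belong to a decomposition
$D\in V_a\cap V_b$, and there is a bigon
\[
D\xrightarrow{\;F\;}D'\xrightarrow{\;w\;}D''\xrightarrow{\;F\;}D,
\qquad D'\in V_b,\quad D''\in V_a,\quad w(b)=a.
\]
By Proposition~\ref{local}, its lift starting at $s_b(D)$ is
\[
s_b(D)\longrightarrow s_b(D')\longrightarrow w\,s_b(D')=s_a(D'')
\longrightarrow s_a(D).
\]
This path is closed, so $s_a(D)=s_b(D)$.
\end{proof}

\subsection{Extending in genus zero}\label{extending}

Let $g=0$. The \emph{height} of $D\in V$ is the number $k$ of its curves
separating $\partial_1$ from $\partial_2$. Call these curves
$a_1,\dots,a_k$, in order from $\partial_1$, and put $a_0=\partial_1$ and
$a_{k+1}=\partial_2$. For $0\leq i\leq k$ there is a pant $P_i$ of $D$
bounded by $a_i$, $a_{i+1}$ and a third curve $b_i$. The height is $\M$-invariant, and
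$F$ moves affect it as follows:
\begin{itemize}
\item a move on some $b_i$ raises it by one;
\item a move on some $a_i$ lowers it by one if the new curve pairs
$b_{i-1}$ with $b_i$, and preserves it otherwise;
\item any other move preserves it.
\end{itemize}
A \emph{reduction} of $D$ is an $F$ move on $a_1$ which lowers the
height. By (c), reductions exist whenever $k\geq1$, and their results
differ by powers of $T_{a_1}$.

\begin{PROP}\label{planar}
If $g=0$, then $p$ has a section.
\end{PROP}

\begin{proof}
By induction on $k$, we construct an equivariant lift $s$ over the
decompositions of height at most $k$ which respects the $F$ edges between
them.

A decomposition has height $0$ exactly when it contains a special curve.
This curve must be $b_0$, and a move preserving the height keeps it. So
for $k=0$ we take the disjoint union of the lifts $s_a$.

Let $D$ have height $k\geq1$. Choose a reduction $D\to E$, and define
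$s(D)$ by requiring that $s$ respect it. By Proposition~\ref{action}, the
vertex $s(D)=T_{a_1}^m s(D)$ is also joined to
$T_{a_1}^m s(E)=s(T_{a_1}^mE)$ over an $F$ edge, for every
$m\in\mathbb Z$. Hence $s$ respects every reduction of $D$. As $\M$ sends
reductions to reductions, $s$ is still equivariant.

It remains to check that $s$ respects an $F$ move $D\to D'$, where $D$
has height $k$ and $D'$ has height at most $k$. The moved curve is not
one of the $b_i$. If it is one of the $a_i$ and the height is preserved,
then by (c) the move is a side of a triangle whose third vertex has
height $k-1$. By (L2) it suffices to treat the other two sides, which
lower the height. This leaves three cases.

\smallskip
(i) \emph{The move is on $a_1$ and lowers the height.} It is a reduction,
so $s$ respects it.

\smallskip
(ii) \emph{The move is on $a_2$ and lowers the height.} Let $a_2'$ be the
new curve. The five-holed sphere $P_0\cup P_1\cup P_2$ has holes
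$a_0,b_0,b_1,b_2,a_3$. The curves $a_1,a_2',a_2$ surround three disjoint
arcs, joining $a_0$ to $b_0$, $b_1$ to $b_2$, and $b_2$ to $a_3$. The
complement of these arcs is an annulus, across which we draw disjoint
arcs from $b_0$ to $b_1$ and from $a_3$ to $a_0$. Let $u$ and $v$,
respectively, be the curves surrounding them. We obtain a pentagon with
consecutive vertices
\[
D=\{a_1,a_2\},\quad D'=\{a_1,a_2'\},\quad \{v,a_2'\},\quad\{v,u\},\quad
\{u,a_2\}.
\]
None of $a_2',u,v$ separates $\partial_1$ from $\partial_2$, so the last
four vertices have height less than $k$, and $s$ respects the three sides
between them. The side $D\to\{u,a_2\}$ is a reduction. By (L2), $s$
respects $D\to D'$.

\smallskip
(iii) \emph{The move is on neither $a_1$ nor $a_2$.} Then the moved curve
bounds neither $P_0$ nor $P_1$, so the move commutes with a reduction
$D\to E$. In the resulting square $D,D',E',E$, the side $D'\to E'$ is
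also a reduction, and $E,E'$ have height less than $k$. Again (L2)
applies.
\end{proof}

\subsection{Closing the induction}

\begin{proof}[Proof of Theorem~\ref{theorem}]
Each $V_a$ lies in one component of $\R$, being the image of the vertices
of the connected complex $\R(\Sigma')$. This component does not depend on
$a$, because $\M$ is transitive on special curves and generated by
twists. Every vertex belongs to some $V_a$ if $g\geq1$, and is joined to
some $V_a$ by reductions if $g=0$. So $\R$ is connected.

By Propositions~\ref{positive} and~\ref{planar}, the universal covering
of $\R$ has a section. Hence every edge loop of $\R$ lifts to a loop in
the universal covering, and is contractible.
\end{proof}

\begin{REM}\label{anybigon}
Each curve of a decomposition can be followed along an edge path. Along a
bigon the two curves of $\Sigma_{1,2}$ are exchanged, and \emph{any} loop
of $\R(\Sigma_{1,2})$ with this property may serve as the model instead.

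To see this, return to the end of Claim 2 in
Proposition~\ref{positive}, the only step using bigons, and keep the
curves of $D$ other than $a,b$ fixed. Let $y$ be non-separating in $N$.
The decompositions $\{x,y\}$ of $N$ with $x$ also non-separating in $N$
form one orbit under the stabilizer of $y$ in $\M(N)$. By \eqref{equiv}
and the Claim in Proposition~\ref{local}, the vertices $s_x(\{x,y\})$ all
lie on a single flat lift $t_y$ over $V_y$. For an ordered decomposition
$(x,y)$ of $N$ we can thus put $\sigma(x,y)=s_x(\{x,y\})$ if $x$ is
non-separating in $N$, and $\sigma(x,y)=t_y(\{x,y\})$ if $y$ is. Then
$\sigma$ is $\M(N)$-equivariant. It respects $F$ moves, since the curve
kept by an $F$ move in $N$ is non-separating. So a 2-cell whose boundary
exchanges the curves gives $\sigma(x,y)=\sigma(y,x)$ at one vertex of the
connected complex $\R(N)$, and hence at all of them. At $\{a,b\}$ this
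reads $s_a(D)=s_b(D)$.
\end{REM}

\begin{REM}
The mixed triangles were never used, so they can be omitted. Also, the
simple connectivity of the complex $\mathcal S_{g,n}$ of dual graphs
\cite[Theorem 7]{BP} now comes as a consequence. Under the projection
$\R_{g,n}\to\mathcal S_{g,n}$ of \cite[\S4.2]{BP}, every vertex and edge
has a preimage, and the vertices over a given graph form an $\M$-orbit,
which is connected by twist edges. Thus every edge loop of
$\mathcal S_{g,n}$ is the image of a loop of $\R_{g,n}$.
\end{REM}

\end{document}
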